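# Derived categories of hyper-Kähler manifolds: Fourier–Mukai partners and stable sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every Fourier–Mukai partner of a projective hyper-Kähler manifold $Y$, of any deformation type, is birational to a subvariety of a fine moduli space of stable sheaves on $Y$ whose Mukai vector is, up to sign, the image of the point class. This is a higher-dimensional form of a theorem of Mukai and Orlov for K3 surfaces, and it holds for all smooth projective holomorphic symplectic varieties. The proof uses semistable reduction along a twisted formal deformation in which only points survive. As applications, an equivalence preserving the point class forces birationality, and the class of a point has a semistable representative for every Bridgeland stability condition.

## 1. Introduction

### 1.1. Background: Fourier–Mukai partners of K3 surfaces

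There are two descriptions of the Fourier–Mukai partners of a projective K3 surface $S$, both due to Mukai and Orlov [Mu, Or]. They are the K3 surfaces whose Mukai lattice is Hodge isometric to that of $S$. They are also the two-dimensional fine moduli spaces of stable sheaves on $S$.

The second description explains where the partners come from. Its usual proof starts from an equivalence $\mathrm D^b(S')\cong \mathrm D^b(S)$ and takes the Mukai vector $v$ of the image of a point. One constructs stable sheaves with Mukai vector $\pm v$, and then identifies their moduli space with $S'$ by the Global Torelli Theorem. Both steps use the special geometry of K3 surfaces.

### 1.2. Hyper-Kähler manifolds

Let $\Phi\colon \mathrm D^b(X)\cong \mathrm D^b(Y)$ be an equivalence between projective hyper-Kähler manifolds of dimension $2n$. Taelman [Ta] showed that its action on cohomology is governed by the extended Mukai lattice
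$$\tilde{\mathrm H}(Y,\mathbb Q)=\mathbb Q\alpha\oplus \mathrm H^2(Y,\mathbb Q)\oplus\mathbb Q\beta .$$
Beckmann [Be] assigned to the objects $\Phi(\mathcal O_x)$ an isotropic extended Mukai vector in this space, and found an invariant integral lattice for the $\mathrm{K3}^{[n]}$-type. These results extend the first description.

For the second description, one knows many sheaves that give equivalences between manifolds of the known deformation types; see Section 1.5. Our subject is the converse. For an arbitrary $\Phi$ the objects $\Phi(\mathcal O_x)$ are complexes, and it is not clear that any semistable sheaf has their Mukai vector, even up to sign.

### 1.3. Stable sheaves

We call a smooth projective variety *symplectic* if it carries an everywhere non-degenerate holomorphic two-form. We write $K(Y)$ for the Grothendieck group of coherent sheaves and $\mathsf p$ for the cohomology class of a point. The first result replaces the complexes $\Phi(\mathcal O_x)$ by sheaves.

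**Theorem 4.3** (over $\mathbb C$). *Let $X$ be symplectic, $\Phi\colon \mathrm D^b(X)\cong \mathrm D^b(Y)$ an equivalence, and $H$ an ample line bundle on $Y$. There is a sign $\epsilon$ such that for every $x\in X$ some $H$-Gieseker semistable sheaf has class $\epsilon[\Phi(\mathcal O_x)]$ in $K(Y)$.*

These sheaves can be chosen in a family which recovers the function field of $X$. To exclude strictly semistable sheaves we use Gieseker stability twisted by a vector bundle $V$, recalled in Section 2.2. The following is our main result.

**Theorem 5.1.** *In the same situation, put $v=\epsilon\Phi^{\mathrm H}(\mathsf p)$. For a suitable vector bundle $V$, the moduli space $M=M_{H,V}(v)$ of stable sheaves on $Y$ is fine and projective, and there is a rational map*
$$f\colon X\dashrightarrow M$$
*which is birational onto its image. For general $x$, the sheaf $f(x)$ has class $\epsilon[\Phi(\mathcal O_x)]$ in $K(Y)$.*

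There is no hypothesis on the deformation type, the Betti numbers, the Picard rank or the polarization. Nor do we assume that $X$ and $Y$ are deformation equivalent. Some hypothesis on $X$ is needed, since both theorems fail for the quintic threefold (Remark 6.4).

If $X$ is a K3 surface, then $M$ is a smooth symplectic surface, and $f$ identifies $X$ with a connected component of $M$. So we recover the result of Mukai and Orlov without the Torelli theorem. In higher dimensions our statement falls short of theirs in two respects. We do not prove that the image of $f$ is an irreducible component of $M$. We also do not prove that the universal sheaf induces an equivalence.

### 1.4. Applications

Beckmann's structure theorem [Be, Thm. 4.15] divides equivalences between deformation equivalent hyper-Kähler manifolds into three classes. When the kernel has rank zero, it provides either coverings by Lagrangian cycles, which need not be effective, or a Hodge isometry of second cohomology. We obtain a geometric conclusion in each class.

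**Theorem 6.2.** *Let $X$ and $Y$ be hyper-Kähler. Exactly one of the following holds.*

1. *The sheaves $f(x)$ are torsion free and slope semistable, with Mukai vector of the form $\rho\exp(B)$ for some $\rho>0$ and $B\in \mathrm H^2(Y,\mathbb Q)$.*
2. *The sheaves $f(x)$ are supported on Lagrangian subvarieties, whose union is dense in $Y$.*
3. *The sheaves $f(x)$ are skyscraper sheaves, and $f$ is a birational map from $X$ to $Y$.*

The third case holds in greater generality. An equivalence of symplectic varieties which preserves the point class forces them to be birational (Corollary 6.1). This is a birationality criterion of the kind sought by Lieblich and Olsson [LO]. In Corollary 6.3 we use Beckmann's auto-equivalences to construct stable sheaves with prescribed isotropic extended Mukai vector on Hilbert schemes.

The method also applies to stability conditions.

**Theorem 4.4.** *Let $X$ be symplectic and let $\tau$ be any Bridgeland stability condition on $\mathrm D^b(X)$ with the support property. For every $x\in X$, some $\tau$-semistable object has class $[\mathcal O_x]$ in $K(X)$. In particular, the central charge of a point is non-zero.*

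### 1.5. Related work

Equivalences with locally free twisted kernels were constructed for the $\mathrm{K3}^{[n]}$-type by Markman [Ma], and used in [MSYZ] and [BBMVZ]. Another construction is given in [HS]. Beckmann [Be, Cor. 9.6] shows that a $\mathrm{K3}^{[n]}$-type partner of a moduli space on a K3 surface is again a moduli space on that surface. For arbitrary symplectic varieties, Abuaf [Ab] compares the homological motives of Fourier–Mukai partners.

The idea of studying an equivalence through a non-algebraic formal deformation is due to Huybrechts, Macrì and Stellari [HMS]. They also use Langton's elementary modifications [La] on formal schemes. Langton's method was extended to complexes by Abramovich and Polishchuk [AP].

Our deformation differs from that of [HMS] by a very general gerbe, which removes all vector bundles from the general fibre. As a result, we need no classification of objects or stability conditions, and we never deform $Y$ or the kernel of $\Phi$.

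### 1.6. Structure of the paper

Section 2 collects preliminaries. In Section 3 we construct the deformation and show that a point of its general fibre cannot be broken into two pieces by a t-structure. In Section 4 we deduce that Langton's procedure terminates. In Section 5 we apply this to the generic point of $X$, and compute the degree of $f$ by an integrality argument. Section 6 contains the applications.

### 1.7. Notation

The letters $X$ and $Y$ denote smooth connected projective complex varieties of positive dimension. Functors are derived. Equivalences are $\mathbb C$-linear and exact, and so have a Fourier–Mukai kernel [Or]. We write $v(E)=\operatorname{ch}(E)\operatorname{td}^{1/2}$ for the Mukai vector and $\Phi^{\mathrm H}$ for the cohomological transform.

## 2. Recollections

### 2.1. The extended Mukai vector of a point

Let $Y$ be hyper-Kähler of dimension $2n$, with Beauville–Bogomolov–Fujiki form $b$ and Fujiki constant $c_Y$. The form $\tilde b$ on $\tilde{\mathrm H}(Y,\mathbb Q)$ is the orthogonal sum of $b$ and a plane in which $\alpha,\beta$ are isotropic and $\tilde b(\alpha,\beta)=-1$.

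The subalgebra $\mathrm{SH}(Y,\mathbb Q)$ generated by $\mathrm H^2(Y,\mathbb Q)$ is an irreducible module over the Looijenga–Lunts–Verbitsky algebra $\mathfrak g(Y)=\mathfrak{so}(\tilde{\mathrm H}(Y,\mathbb Q))$. There is a graded equivariant embedding $\psi\colon \mathrm{SH}(Y,\mathbb Q)\to\operatorname{Sym}^n\tilde{\mathrm H}(Y,\mathbb Q)$ with
$$\psi(\exp\lambda)=\frac{\bigl(\alpha+\lambda+\tfrac12 b(\lambda,\lambda)\beta\bigr)^n}{n!},\qquad \psi(\mathsf p)=\frac{\beta^n}{c_Y};\tag{2.1}$$
see [Be, Secs. 2 and 4]. Every Fourier–Mukai partner of $Y$ is hyper-Kähler [HN].

**Lemma 2.1.** *Let $\Phi\colon \mathrm D^b(X)\cong \mathrm D^b(Y)$ be an equivalence of hyper-Kähler manifolds. Then $\Phi^{\mathrm H}(\mathsf p)$ lies in $\mathrm{SH}(Y,\mathbb Q)$, and $\psi(\Phi^{\mathrm H}(\mathsf p))$ is a non-zero multiple of $\tilde v^n$ for a rational isotropic vector $\tilde v$ of type $(1,1)$.*

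*Proof.* By [Ta, Thms. A and B], the map $\Phi^{\mathrm H}$ identifies $\mathfrak g(X)$ with $\mathfrak g(Y)$ and $\mathrm{SH}(X)$ with $\mathrm{SH}(Y)$. The lines $\mathbb C u^n$ with $u$ isotropic are the lines in $\psi(\mathrm{SH}\otimes\mathbb C)$ fixed by some Borel subalgebra. Hence $\Phi^{\mathrm H}$ sends $\mathbb C\beta^n$ to such a line. The line $\mathbb Cu$ is determined by $\mathbb Cu^n$. It is rational and of type $(1,1)$ because $\Phi^{\mathrm H}(\mathsf p)$ is a sum of rational Hodge classes. ∎

### 2.2. Twisted Gieseker stability

Let $Y$ be arbitrary, $H$ an ample line bundle and $V\ne0$ a vector bundle. A pure sheaf $F$ is *$(H,V)$-semistable*, or *stable*, if it satisfies Gieseker's inequalities for the polynomial
$$P_F(m)=\chi(F\otimes V\otimes H^m).$$
For $V=\mathcal O_Y$ this is the usual notion. For every $V$, a semistable torsion free sheaf is slope semistable.

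Twisted semistability of $F$ is semistability of the $\mathcal End(V)$-module $F\otimes V$ in the sense of Simpson. So Harder–Narasimhan filtrations exist, and semistability is preserved by extension of the ground field. Semistable sheaves with Mukai vector $v$ have a projective moduli space $M_{H,V}(v)$ [Si, Thm. 4.7].

**Lemma 2.2.** *Let $F$ be a sheaf with Mukai vector $v$, and suppose that $\chi([F]\cdot w)=1$ for some $w\in K(Y)$. Then $V$ can be chosen so that every $(H,V)$-semistable sheaf with Mukai vector $v$ is stable and $M_{H,V}(v)$ is fine.*

*Proof.* For $u\in K(Y)$ put $R_u(m)=\chi([F]\cdot u\cdot[H]^m)$. We first find $V$ such that the values of $R_V$ are coprime.

If $F$ has dimension zero, then its length divides $1$, and we take $V=\mathcal O_Y$. Otherwise write $w=[V_1]-[V_2]$ with non-zero vector bundles $V_1,V_2$. The translates of the non-constant polynomial $R_{\mathcal O_Y}$ are not all proportional. After adding a power of $H$ to both $V_1$ and $V_2$ if necessary, we may therefore assume that $R_{V_2}$ is not a multiple of $R_w$. Since $R_w(0)=1$, there is an integer $m_0$ with
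$$N=R_{V_2}(0)R_w(m_0)-R_{V_2}(m_0)\neq0.$$
Put $V=V_1\oplus V_2^{\oplus(|N|-1)}$, so that $R_V=R_w+|N|R_{V_2}$. Then
$$R_V(0)\equiv1\pmod N,\qquad R_{V_2}(0)R_V(m_0)-R_{V_2}(m_0)R_V(0)=N.$$
Hence $R_V(0)$ and $R_V(m_0)$ are coprime.

It follows that $cP_F$ is not integer valued for any $0<c<1$. So there are no strictly semistable sheaves with Mukai vector $v$. The moduli stack is then a $\mathbb G_m$-gerbe over $M_{H,V}(v)$. The determinant line bundle associated with $w$ has weight one, so the gerbe is trivial and a universal sheaf exists. ∎

## 3. A twisted deformation

In this section $X$ is symplectic, with symplectic form $\sigma$.

### 3.1. Construction

Choose a Kähler class $\omega$, and let $\kappa\in \mathrm H^1(X,T_X)$ be the class with $\kappa\lrcorner\sigma=\omega$. By the Bogomolov–Tian–Todorov theorem, there is a smooth proper formal deformation $\mathcal X$ of $X$ over $\mathbb C[[t]]$ with Kodaira–Spencer class $\kappa$.

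The restriction map $\mathrm H^2(\mathcal X,\mathcal O)\to \mathrm H^2(X,\mathcal O)$ is surjective by [De, Thm. 5.5]. Given $z\in\mathbb C$, choose a Čech cocycle $a$ on an affine cover of $\mathcal X$ which lifts $z\bar\sigma$, and put
$$\gamma=\exp(ta).$$
This is a $2$-cocycle with values in $\mathcal O_{\mathcal X}^*$, equal to $1$ modulo $t$. A $\gamma$-twisted sheaf on $\mathcal X$ therefore restricts to an ordinary sheaf on $X$.

We will need the generic point of $X$ as well as its closed points. So let $k$ be a finitely generated field extension of $\mathbb C$, and let $\mathcal X_k$ be the base change of $\mathcal X$ to $k[[t]]$.

**Proposition 3.1.** *For $z$ outside a countable subset of $\mathbb C$, the following holds for every $k$. If $\mathcal G$ is a coherent $\gamma$-twisted sheaf on $\mathcal X_k$ without $t$-torsion, then $G=\mathcal G/t\mathcal G$ has finite support.*

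*Proof.* We use only the flat first order deformation $\mathcal G/t^2\mathcal G$. Spreading it out over a variety with function field $k$ and restricting to a general closed point reduces us to $k=\mathbb C$.

Up to signs, the obstruction to a first order twisted deformation of $G$ is
$$\kappa\lrcorner\operatorname{at}(G)+z\bar\sigma\cdot\mathrm{id}_G\in\operatorname{Ext}^2(G,G),$$
where $\operatorname{at}(G)$ is the Atiyah class [To]. Compose it with $\operatorname{at}(G)^p/p!$ and take the trace, as in [BF, Sec. 4]. Since the obstruction vanishes, we obtain
$$\kappa\lrcorner\operatorname{ch}_{p+1}(G)\pm z\,\bar\sigma\operatorname{ch}_p(G)=0\quad\text{in }\mathrm H^{p+2}(X,\Omega_X^p)\tag{3.1}$$
for all $p\geq0$.

Only countably many cohomology classes are Chern characters. For each of them, and each $p$ with $\bar\sigma\operatorname{ch}_p\neq0$, equation (3.1) allows only finitely many $z$. We exclude these values. Then both terms of (3.1) vanish for all $p$.

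Suppose that $G\neq0$, and let $Z$ be the effective cycle of its top-dimensional support. The class $[Z]$ is the lowest non-zero term of $\operatorname{ch}(G)$. Thus $\kappa\lrcorner[Z]=0$ and $\bar\sigma[Z]=0$. Complex conjugation gives $\sigma[Z]=0$. Contraction with $\kappa$ is a derivation, so
$$0=\kappa\lrcorner(\sigma[Z])=\omega[Z].$$
As $\omega$ is a Kähler class and $Z$ is effective, $Z$ has dimension zero. ∎

We fix such a $z$ from now on.

### 3.2. Limits of a point

Let $\mathcal D$ be the derived category of complexes of $\gamma$-twisted $\mathcal O$-modules on $\mathcal X_k$ with bounded coherent cohomology. Its objects are perfect, since $\mathcal X_k$ is regular. Let $i\colon X_k\to\mathcal X_k$ be the inclusion. For $Q\in \mathrm D^b(X_k)$, the counit of adjunction fits into a distinguished triangle
$$Q[1]\to i^*i_*Q\to Q.\tag{3.2}$$

An object $T\in\mathcal D$ is *torsion* if its cohomology sheaves are killed by a power of $t$. It is then an iterated extension of objects $i_*Q$, so (3.2) gives $[i^*T]=0$ in $K(X_k)$.

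Fix $x\in X(k)$. By smoothness it lifts to a section $\tilde x$ of $\mathcal X_k$. The sheaf $\mathcal O_{\tilde x}$ is supported in one member of the affine cover, so it defines an object of $\mathcal D$.

**Definition 3.2.** A *model* is an object of $\mathcal D$ which is joined to $\mathcal O_{\tilde x}$ by a zigzag of morphisms with torsion cones. A *limit* of $x$ is an object of $\mathrm D^b(X_k)$ isomorphic to $i^*P$ for a model $P$.

Every limit $E$ satisfies
$$[E]=[\mathcal O_x]\quad\text{in }K(X_k).\tag{3.3}$$

**Lemma 3.3.** *Let $\mathcal A\to P\to\mathcal Q$ be a distinguished triangle in $\mathcal D$, where $P$ is a model. Suppose that $\operatorname{Ext}^j(i^*\mathcal A,i^*\mathcal Q)=0$ for all $j\le0$. Then $\mathcal A$ or $\mathcal Q$ is torsion.*

*Proof.* The $k[[t]]$-module $\operatorname{Ext}^j(\mathcal A,\mathcal Q)$ is finitely generated, and its reduction modulo $t$ injects into $\operatorname{Ext}^j(i^*\mathcal A,i^*\mathcal Q)$. By Nakayama's lemma it vanishes for $j\le0$.

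Apply Proposition 3.1 to the cohomology sheaves of $\mathcal A$ and $\mathcal Q$ modulo their $t$-torsion. It shows that $\mathcal A[1/t]$ and $\mathcal Q[1/t]$ are supported at finitely many closed points $p$. At these points their cohomology modules are finite dimensional over $k((t))$, hence of finite length over the ring $S_p=\mathcal O_{\mathcal X_k,p}[1/t]$. Sheaf cohomology on a noetherian space commutes with inverting $t$. Therefore
$$\operatorname{Ext}^j(\mathcal A,\mathcal Q)[1/t]=\bigoplus_{\mathfrak m}\operatorname{Ext}^j(\mathcal A_{\mathfrak m},\mathcal Q_{\mathfrak m}),$$
where $\mathfrak m$ runs through the maximal ideals of the rings $S_p$.

Suppose that $\mathcal A_{\mathfrak m}$ and $\mathcal Q_{\mathfrak m}$ are both non-zero. Let $a$ be the highest degree in which $\mathcal A_{\mathfrak m}$ has cohomology, and $b$ the lowest such degree for $\mathcal Q_{\mathfrak m}$. Then
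$$\operatorname{Ext}^{b-a}(\mathcal A_{\mathfrak m},\mathcal Q_{\mathfrak m})=\operatorname{Hom}\bigl(\mathrm H^a(\mathcal A_{\mathfrak m}),\mathrm H^b(\mathcal Q_{\mathfrak m})\bigr).$$
This group is non-zero, since both modules are non-zero and of finite length over a local ring. Hence $a<b$. The long exact sequence now shows that $P_{\mathfrak m}$ has cohomology in both degrees $a$ and $b$. This contradicts $P[1/t]\cong\mathcal O_{\tilde x}[1/t]$.

So for each $\mathfrak m$, one of $\mathcal A_{\mathfrak m}$ and $\mathcal Q_{\mathfrak m}$ is zero and the other is isomorphic to $P_{\mathfrak m}$. There is exactly one $\mathfrak m$ with $P_{\mathfrak m}\neq0$. Thus $\mathcal A[1/t]=0$ or $\mathcal Q[1/t]=0$. ∎

### 3.3. Elementary modifications

Let $P$ be a model, put $E=i^*P$, and let $A\to E\to Q$ be a distinguished triangle in $\mathrm D^b(X_k)$. Complete the adjoint morphism $P\to i_*Q$ to a triangle
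$$P'\to P\to i_*Q.$$
Then $P'$ is again a model. We call it, and also the limit $E'=i^*P'$, the *modification* along the given triangle.

Apply the octahedral axiom to $E\to i^*i_*Q\to Q$ and use (3.2). We obtain a distinguished triangle
$$Q\to E'\to A,\tag{3.4}$$
such that the morphism $E'\to E$ is the composition $E'\to A\to E$. Thus a modification reverses the order of the two pieces.

Consider an infinite sequence of limits $E_m$, where $E_{m+1}$ is the modification of $E_m$ along a triangle $A_m\to E_m\to Q_m$. From (3.4) we get morphisms
$$A_{m+1}\to E_{m+1}\to A_m,\qquad Q_m\to E_{m+1}\to Q_{m+1}.\tag{3.5}$$
The two compositions have isomorphic cones, again by the octahedral axiom. We call the sequence *stationary* if they are isomorphisms for all large $m$.

**Proposition 3.4.** *Suppose that the sequence is stationary and that $\operatorname{Ext}^j(A_m,Q_m)=0$ for all $j\le0$. Then, for large $m$, one of $A_m$ and $Q_m$ is a limit of $x$.*

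*Proof.* We may assume that the compositions (3.5) are isomorphisms for all $m\ge0$. Let $\cdots\to P_1\to P_0$ be the models. Their cohomology lies in a fixed range of degrees, because the cones $i_*Q_m$ of the transition maps are all isomorphic. Let
$$\mathcal A=\operatorname{holim}_m P_m$$
in the derived category of all twisted $\mathcal O$-modules. This complex is bounded below.

The cone of multiplication by $t$ commutes with homotopy limits, so $i_*i^*\mathcal A=\operatorname{holim}i_*E_m$. For an affine open set $U$, the inverse system $\mathrm H^j(U,E_m)$ is interleaved with the constant system $\mathrm H^j(U,A_m)$. The Milnor sequence therefore shows that
$$i^*\mathcal A\to E_1\to A_0$$
is an isomorphism.

Coherent complexes are derived $t$-complete, and this property passes to homotopy limits. A bounded below, derived $t$-complete complex whose reduction modulo $t$ is coherent is itself coherent [KS, Thms. 1.6.1 and 1.6.4]. These statements are local, so the twist plays no role. It follows that $\mathcal A$ has coherent cohomology, and it is bounded by Nakayama's lemma. Thus $\mathcal A\in\mathcal D$.

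Let $\mathcal Q$ be the cone of $\mathcal A\to P_0$. Then $i^*\mathcal Q\cong Q_0$. By Lemma 3.3 one of $\mathcal A$ and $\mathcal Q$ is torsion, so the other is a model. ∎

## 4. Semistable reduction

We keep $X$, $k$ and $x\in X(k)$ as in Section 3.

### 4.1. Hearts

**Proposition 4.1.** *Let $\mathcal H$ be the heart of a bounded t-structure on $\mathrm D^b(X_k)$, and assume that $\mathcal H$ is noetherian. Then some limit of $x$ lies in a shift of $\mathcal H$.*

*Proof.* We take cohomology objects with respect to $\mathcal H$. Choose a limit $E_0$ whose cohomology lies in an interval $[a,b]$ of minimal length, and suppose that $a<b$. Define $E_{m+1}$ as the modification of $E_m$ along
$$\tau_{<b}E_m\to E_m\to \mathrm H^b(E_m)[-b].$$
By (3.4), the cohomology of $E_{m+1}$ again lies in $[a,b]$, and $\mathrm H^b(E_m)\to \mathrm H^b(E_{m+1})$ is surjective. Since $\mathcal H$ is noetherian, the sequence is stationary.

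By Proposition 3.4, one of $\tau_{<b}E_m$ and $\mathrm H^b(E_m)[-b]$ is a limit. Either case contradicts the minimality of $b-a$. ∎

Suppose now that $F\in\mathcal H$ and that $F[s]$ is a limit. We can modify it along any exact sequence $0\to A\to F\to Q\to0$ in $\mathcal H$. The result is a limit $F'[s]$, together with an exact sequence
$$0\to Q\to F'\to A\to0.\tag{4.1}$$

**Corollary 4.2.** *Assume that every non-zero object of $\mathcal H$ has non-zero class in $K(X_k)$. Then an infinite sequence of such modifications, with $A_m\ne0$, $Q_m\neq0$ and $\operatorname{Hom}(A_m,Q_m)=0$ for all $m$, is never stationary.*

*Proof.* Otherwise $A_m[s]$ or $Q_m[s]$ would be a limit, by Proposition 3.4. By (3.3) the other one would have class zero. ∎

### 4.2. Gieseker stability

**Theorem 4.3.** *Let $X$ be symplectic and $\Phi\colon \mathrm D^b(X)\cong \mathrm D^b(Y)$ an equivalence. Fix an ample line bundle $H$ on $Y$. There is a sign $\epsilon$ with the following property. For every non-zero vector bundle $V$ on $Y$, every finitely generated field $k/\mathbb C$ and every $x\in X(k)$, there is an $(H,V)$-semistable sheaf $F$ on $Y_k$ with*
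$$[F]=\epsilon[\Phi_k(\mathcal O_x)]\quad\text{in }K(Y_k).$$

*Proof.* The base change $\Phi_k$ is an equivalence, and we use it to identify the two derived categories. Proposition 4.1, applied to $\mathcal H=\operatorname{Coh}(Y_k)$, gives a sheaf $F_0$ such that $F_0[s]$ is a limit. Put $\epsilon=(-1)^s$. This is the sign of the leading coefficient of the Hilbert polynomial of $\Phi(\mathcal O_x)$, so it does not depend on $V$, $k$ or $x$.

Let $e$ be the dimension of $F_0$. If $e=0$, then $F_0$ is semistable. Otherwise we follow Langton's procedure, in the form of [HL, Thm. 2.B.1]. We use the following fact.

> $(*)$ An increasing chain $Q_0\subset Q_1\subset\cdots$ of pure sheaves of dimension $e$, whose successive quotients have dimension at most $e-2$, is eventually constant.

Indeed, all members of the chain have the same reflexive hull in the sense of [HL, Sec. 1.1]. They form an increasing chain of subsheaves of this coherent sheaf.

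*Step 1: purity.* If $F_m$ is not pure, modify it along its maximal subsheaf $A_m$ of dimension less than $e$. The quotient $Q_m$ is pure, and $\operatorname{Hom}(A_m,Q_m)=0$.

Suppose that this process never ends. In (4.1) we have $A_{m+1}\cap Q_m=0$. So both compositions in (3.5) are injective, with the same cokernel. The multiplicities of the $A_m$ in dimension $e-1$ are non-increasing and eventually constant. From then on the cokernels have dimension at most $e-2$. By $(*)$ the sequence is stationary, contrary to Corollary 4.2. We may therefore assume that $F_0$ is pure.

*Step 2: semistability.* For a pure sheaf $G$ of dimension $e$, make $P_G$ monic and delete its terms of degree less than $e-j$. Call the result $p_j(G)$. Every pure sheaf is $p_0$-semistable, and $p_e$-semistability is $(H,V)$-semistability. Assume that $F_0$ is $p_{j-1}$-semistable for some $1\le j\le e$.

If $F_m$ is not $p_j$-semistable, modify it along its maximal $p_j$-destabilizing subsheaf $A_m$. We have $\operatorname{Hom}(A_m,Q_m)=0$. Both $A_m$ and $Q_m$ are $p_{j-1}$-semistable with the same value of $p_{j-1}$. By (4.1), the sheaf $F_{m+1}$ is then $p_{j-1}$-semistable as well.

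Suppose again that the process never ends. Put $C=A_{m+1}\cap Q_m$. If $C\ne0$, then $p_j(C)<p_j(A_m)$. Moreover, $A_{m+1}/C$ is a subsheaf of the $p_j$-semistable sheaf $A_m$. Hence
$$p_j(A_{m+1})\le p_j(A_m),\quad\text{with equality only if }C=0.\tag{4.2}$$
The polynomials $p_j(A_m)$ differ only in their last coefficient. These coefficients have bounded denominators, and are bounded below by the last coefficient of $p_j(F_0)$. So equality holds in (4.2) for large $m$, and then $A_{m+1}\subset A_m$.

The multiplicities of the $A_m$ in dimension $e$ are now eventually constant. From then on $Q_{m+1}/Q_m\cong A_m/A_{m+1}$ has dimension at most $e-j-1\le e-2$. By $(*)$ the sequence is stationary, contrary to Corollary 4.2.

We thus reach a $p_j$-semistable sheaf. Induction on $j$ and (3.3) finish the proof. ∎

### 4.3. Bridgeland stability

Here $k=\mathbb C$. A stability condition is understood to have its central charge $Z$ defined on a finite rank lattice $\Gamma$, a quotient of $K(X)$, and to satisfy the support property with respect to $\Gamma$.

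**Theorem 4.4.** *Let $X$ be symplectic and let $\tau$ be a stability condition on $\mathrm D^b(X)$. For every $x\in X$ there is a $\tau$-semistable object with class $[\mathcal O_x]$ in $K(X)$.*

*Proof.* Suppose first that $Z$ takes values in $\mathbb Q+i\mathbb Q$. Then the heart $\mathcal H$ of $\tau$ is noetherian [AP, Prop. 5.0.1]. By Proposition 4.1 there is an $F_0\in\mathcal H$, a shift of which is a limit. As long as $F_m$ is unstable, modify it along its first Harder–Narasimhan factor $A_m$.

Suppose that this process never ends. As in (4.2), the phases $\phi(A_m)$ are non-increasing, and $A_{m+1}\subset A_m$ whenever they are equal. If $\phi(A_{m_0})<1$ for some $m_0$, then all later values $Z(A_m)$ lie in the bounded region
$$0<\operatorname{Im}Z\le\operatorname{Im}Z(F_0),\qquad \phi(F_0)\le\phi\le\phi(A_{m_0}).$$
Since $Z(\Gamma)$ is discrete, the phase is eventually constant in every case. Each strict inclusion $A_{m+1}\subset A_m$ then decreases $|Z(A_m)|$. So the sequence is stationary, contrary to Corollary 4.2.

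For general $\tau$, Bridgeland's deformation theorem [Br] gives stability conditions $\tau_j\to\tau$ with rational central charges. Let $E_j$ be $\tau_j$-semistable of class $[\mathcal O_x]$. The $\tau$-masses of the $E_j$ are bounded, and $\phi^+_\tau(E_j)-\phi^-_\tau(E_j)$ tends to zero. By the support property, their Harder–Narasimhan factors have only finitely many classes in $\Gamma$. Hence $E_j$ is $\tau$-semistable for large $j$. ∎

## 5. The map to the moduli space

**Theorem 5.1.** *Let $X$ be symplectic, $\Phi\colon \mathrm D^b(X)\cong \mathrm D^b(Y)$ an equivalence, and $H$ an ample line bundle on $Y$. Put $v=\epsilon\Phi^{\mathrm H}(\mathsf p)$, with $\epsilon$ as in Theorem 4.3. There is a vector bundle $V$ such that $M=M_{H,V}(v)$ is a fine projective moduli space of stable sheaves. There is a rational map $f\colon X\dashrightarrow M$ which is birational onto its image and satisfies $[f(x)]=\epsilon[\Phi(\mathcal O_x)]$ in $K(Y)$ for all $x$ in a dense open subset.*

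Put $d=\dim X$. This number is even, and $Y$ also has dimension $d$ and trivial canonical bundle. If $\mathcal E$ is the kernel of $\Phi$, then $\mathcal E^\vee[d]$ is the kernel of its inverse. Fix a non-zero form $\Omega\in \mathrm H^{d,0}(Y)$.

### 5.1. Correspondences and volume forms

Let $T$ be a smooth connected projective variety with $\dim T\le d$, and let $c\in K(T\times Y)$. For $\theta\in \mathrm H^{d,0}(T)$ define
$$c^*\Omega=p_{T*}\bigl(\operatorname{ch}(c^\vee)\,p_Y^*\Omega\bigr),\qquad c_*\theta=p_{Y*}\bigl(\operatorname{ch}(c)\,p_T^*\theta\bigr).$$
Algebraic correspondences preserve the difference of the two Hodge indices. So $c^*\Omega\in \mathrm H^{d,0}(T)$ and $c_*\theta\in \mathrm H^{d,0}(Y)$. Define $\nu(c)\in\mathbb C$ by
$$c_*c^*\Omega=\nu(c)\,\Omega.$$

**Lemma 5.2.** *The following hold.*

1. *The number $\nu(c)$ is an algebraic integer, and it is zero if $\dim T<d$.*
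2. *It depends only on the restriction of $c$ to the generic fibre $Y_{\mathbb C(T)}$.*
3. *Let $g\colon T'\to T$ be surjective, with $T'$ smooth, connected and projective of dimension $d$. Then $\nu((g\times\mathrm{id})^*c)=\deg(g)\,\nu(c)$, where we put $\deg(g)=0$ if $\dim T<d$.*
4. *We have $\nu([\mathcal E])=1$.*

*Proof.* The kernels $c^\vee$ and $c$ define homomorphisms of topological $K$-groups
$$K^0_{\mathrm{top}}(Y)\to K^0_{\mathrm{top}}(T)\to K^0_{\mathrm{top}}(Y).$$
The Chern character identifies $K^0_{\mathrm{top}}(Y)\otimes\mathbb C$ with the even cohomology of $Y$, which contains $\Omega$. By the Riemann–Roch theorem, the composition acts through $\operatorname{ch}(c^\vee)$, $\operatorname{ch}(c)$ and the Todd classes of $Y$ and $T$. Multiplication by these Todd classes fixes classes of type $(d,0)$. So the composition sends $\Omega$ to $\nu(c)\Omega$.

Thus $\nu(c)$ is an eigenvalue of an endomorphism of a finitely generated abelian group. If $\dim T<d$, then $\mathrm H^{d,0}(T)=0$. This proves (1). For $c=[\mathcal E]$ the composition is the identity, which proves (4). Part (3) follows from the projection formula.

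For (2), let $c'$ restrict to zero on the generic fibre. By the localization sequence, $\operatorname{ch}(c')$ is a rational combination of classes of subvarieties of $D\times Y$, for a proper closed subset $D\subset T$. The same holds for $\operatorname{ch}(c'^\vee)$. A holomorphic $d$-form on $T$ pulls back to zero on a resolution of any such subvariety. Hence $c'_*=0$.

Furthermore, the class $c'^*\Omega$ restricts to zero on $T\setminus D$. It is therefore a sum of Gysin images from resolutions of the components of $D$. These have no part of type $(d,0)$, so $c'^*\Omega=0$. It follows that $\nu(c+c')=\nu(c)$. ∎

### 5.2. Conclusion of the proof

*Proof of Theorem 5.1.* By Theorem 4.3, some sheaf on $Y$ has class $\epsilon[\Phi(\mathcal O_x)]$. Since
$$\chi\bigl(\Phi(\mathcal O_X),\Phi(\mathcal O_x)\bigr)=1,$$
Lemma 2.2 applies with $w=\epsilon[\Phi(\mathcal O_X)^\vee]$. It provides $V$ and a universal sheaf $\mathcal U$ on $M\times Y$.

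Now let $k=\mathbb C(X)$ and let $\eta\in X(k)$ be the generic point. The object $\Phi_k(\mathcal O_\eta)$ is the restriction $\mathcal E_\eta$ of the kernel to $Y_k$. Theorem 4.3 gives an $(H,V)$-semistable sheaf $F$ on $Y_k$ with
$$[F]=\epsilon[\mathcal E_\eta]\quad\text{in }K(Y_k).\tag{5.1}$$
It defines a $k$-point of $M$, that is, a rational map $f\colon X\dashrightarrow M$. Equality (5.1) spreads out over a dense open subset of $X$. This proves the assertion on the classes $[f(x)]$.

Let $N$ be a resolution of the closure of the image of $f$. Choose a smooth projective variety $\tilde X$ with a birational morphism $\pi\colon\tilde X\to X$, such that $f$ induces a morphism $g\colon\tilde X\to N$. By (5.1), the classes
$$(g\times\mathrm{id})^*[\mathcal U_N]\quad\text{and}\quad\epsilon\,(\pi\times\mathrm{id})^*[\mathcal E]$$
agree on the generic fibre of $\tilde X\times Y\to\tilde X$. Since $\nu(-c)=\nu(c)$, parts (2), (3) and (4) of Lemma 5.2 give
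$$\deg(g)\,\nu([\mathcal U_N])=1.$$
Hence $g$ is generically finite. By part (1), the rational number $1/\deg(g)$ is an algebraic integer. Therefore $\deg(g)=1$. ∎

## 6. Applications

### 6.1. Equivalences preserving the point class

**Corollary 6.1.** *Let $X$ be symplectic and $\Phi\colon \mathrm D^b(X)\cong \mathrm D^b(Y)$ an equivalence. Suppose that $\Phi(\mathcal O_x)$ has constant Hilbert polynomial for some polarization. This holds, for example, if $\Phi^{\mathrm H}(\mathsf p)\in\mathbb Q\,\mathsf p$. Then $X$ and $Y$ are birational.*

*Proof.* The sheaves $f(x)$ have dimension zero. As in the proof of Lemma 2.2, their length is one. So $M=Y$, and Theorem 5.1 applies. ∎

In particular, two symplectic Fourier–Mukai partners of $Y$ whose point classes have proportional images in $\mathrm H^*(Y,\mathbb Q)$ are birational. For hyper-Kähler manifolds, the line $\mathbb Q\tilde v$ of Lemma 2.1 thus determines the partner up to birational equivalence.

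### 6.2. A structure theorem

**Theorem 6.2.** *Let $\Phi\colon \mathrm D^b(X)\cong \mathrm D^b(Y)$ be an equivalence of hyper-Kähler manifolds of dimension $2n$. Write $\tilde v=r\alpha+\lambda+s\beta$ as in Lemma 2.1, and let $f$ be as in Theorem 5.1.*

1. *If $r\ne0$, the sheaves $f(x)$ are torsion free and slope semistable, with Mukai vector $\rho\exp(\lambda/r)$, where $\rho=|\operatorname{rk}\mathcal E|$.*
2. *If $r=0$ and $\lambda\ne0$, their supports are Lagrangian subvarieties, and the class of the support cycle is a multiple of $\lambda^n$. The union of the supports is dense in $Y$.*
3. *If $r=0$ and $\lambda=0$, then $f$ is a birational map from $X$ to $Y$.*

*Proof.* Part (1) follows from (2.1) and the isotropy of $\tilde v$. Part (3) is Corollary 6.1.

In case (2) we have $b(\lambda,\lambda)=0$. The lowest non-zero term of $v$ is a multiple of $\lambda^n$, and $\sigma_Y\lambda^n=0$ for the symplectic form $\sigma_Y$; see the proof of [Be, Lem. 4.13]. Thus $f(x)$ is pure of dimension $n$, and its support cycle $Z=\sum m_jZ_j$ has class proportional to $\lambda^n$.

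For $n=1$ every curve is Lagrangian. For $n\ge2$ and a Kähler form $\omega_Y$, we have
$$\sum_j m_j\int_{Z_j}\sigma_Y\bar\sigma_Y\omega_Y^{n-2}=0.$$
All $m_j$ are positive. Each integral is non-negative, and vanishes only if $\sigma_Y$ restricts to zero on the smooth locus of $Z_j$. So every $Z_j$ is Lagrangian.

Finally, suppose that all the supports lie in a proper closed subset $D\subset Y$. Then $\mathcal U_N$ is supported on $N\times D$, so $[\mathcal U_N]^*\Omega=0$. This contradicts the equality $\nu([\mathcal U_N])=1$ from the proof of Theorem 5.1. ∎

### 6.3. Examples

Let $\Lambda\subset\tilde{\mathrm H}(S^{[n]},\mathbb Q)$ be the $\mathrm{K3}^{[n]}$ lattice of [Be, Sec. 5], and let $\Lambda_{\mathrm{alg}}$ be its algebraic part. The next statement is an analogue of Mukai's existence theorem for isotropic vectors.

**Corollary 6.3.** *Let $S$ be a K3 surface whose Néron–Severi lattice contains a hyperbolic plane, and let $n\ge2$. Let $\tilde v\in\Lambda_{\mathrm{alg}}$ be isotropic with $\tilde b(\tilde v,\Lambda_{\mathrm{alg}})=\mathbb Z$. For every polarization of $S^{[n]}$, there is a Gieseker semistable sheaf $F$ with $\psi(v(F))=\pm\tilde v^n$. For a suitable twist $V$, the moduli space with this Mukai vector is fine and contains a subvariety birational to $S^{[n]}$.*

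*Proof.* The lattice $\Lambda_{\mathrm{alg}}$ contains two orthogonal hyperbolic planes. The vectors $\beta$ and $\tilde v$ are both isotropic of divisibility one. By Eichler's criterion [GHS, Prop. 3.3], a product of Eichler transvections in vectors of $\Lambda_{\mathrm{alg}}$ maps $\beta$ to $\tilde v$.

This product is a Hodge isometry of $\Lambda$ with real spinor norm one, acting trivially on the discriminant group. By [Be, Thm. 9.8], every such isometry is induced by an auto-equivalence. Now apply Theorems 4.3 and 5.1. ∎

**Remark 6.4.** The results do not extend to all varieties with trivial canonical bundle. On a smooth quintic threefold, the inverse of the spherical twist along $\mathcal O$ sends $[\mathcal O_x]$ to $[\mathcal O]+[\mathcal O_x]$. A torsion free sheaf of rank one with $\operatorname{ch}_1=\operatorname{ch}_2=0$ is the ideal sheaf of a finite subscheme, and so has $\operatorname{ch}_3\le0$. Hence no semistable sheaf has class $\pm([\mathcal O]+[\mathcal O_x])$.
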